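# Homogeneous Forms Inequalities by Averaging along Rays

Claude

*Autonomous unpublished manuscript*

## Abstract

Take $p$ real forms of a common degree $d$ in $n$ variables, and consider the points of a large dilate $T\cdot K$ of a compact set at which all of them are small. Adiceam and Marmon determined the volume of this region. In answer to a question of Sarnak, they also bounded its number of integer points by this volume, up to a power saving error governed by a measure of flatness. Short proofs of both results are given here:

- The counting bound, with the same exponents, follows from Bessel's inequality applied to thin tubes around rays through the origin. Neither o-minimality nor any estimate for oscillatory integrals is needed.
- The volume is computed directly from a resolution of singularities. The poles of the zeta distribution are then read from the volume, without a Tauberian theorem.

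Two supplementary claims in the original statements are false as printed. Counterexamples are given and corrected versions are proved.

## Notations

- $\|\cdot\|$ is the Euclidean norm, $\mathrm{Vol}$ the Lebesgue measure, $\chi_X$ the indicator of $X$, and $e(t)=\exp(2i\pi t)$.
- A *test function* is a smooth, compactly supported function on $\mathbb R^n$.
- A set is *globally semianalytic* if it is a finite union of sets each defined by finitely many inequalities $f\ge0$ or $f>0$, with $f$ analytic on the whole space. Semialgebraic sets are examples.
- $(r,m)\preccurlyeq(r',m')$ means that either $r<r'$, or $r=r'$ and $m\ge m'$.

## 1. Introduction

### 1.1 The Setting

Let $\mathbf F=(F_1,\dots,F_p)$ consist of nonzero real forms of degree $d\ge2$ in $n\ge2$ variables, with common real zero set $Z$. For a compact set $X$ and $c>0$, put
$$S(X,c)=\{\mathbf x\in X:\|\mathbf F(\mathbf x)\|\le c\},\qquad V(X,c)=\mathrm{Vol}\,S(X,c).$$
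By homogeneity, the region $\{\mathbf x\in T\cdot K:\|\mathbf F(\mathbf x)\|\le b\}$ equals $T\cdot S(K,c)$ with $c=b/T^d$. Its volume is therefore $T^nV(K,c)$.

The zeta distribution is the meromorphic continuation (see §2.2) of
$$\langle\zeta(s),\psi\rangle=\int\psi(\mathbf x)\,\|\mathbf F(\mathbf x)\|^{-s}\,d\mathbf x .$$
The assumptions made on $K$ in the memoir [1] are the following.

- $(\mathcal H_1)$: $K$ is compact and its interior is dense in it.
- $(\mathcal H_2)$: $K\cap Z\ne\emptyset$.
- $(\mathcal H_3)$: there are a compact set $C\subset\operatorname{int}K$ and an open set $U\supset K$ such that $\langle\zeta(s),\psi\rangle$ has the same smallest real pole $r_{\mathbf F}(K)$, with the same order $m_{\mathbf F}(K)$, for every *admissible* $\psi$. This means a test function $\psi\ge0$ that is positive on $C$ and supported in $U$.

The system has *smooth complete intersection* over a set if the gradients $\nabla F_i$ are linearly independent at each point of that set.

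The memoir refers to two results as its main theorem: the counting theorem [1, Theorems 1.6 and 6.1], and the volume theorem [1, Theorem 1.1] on which it rests. Both are proved below, and no lemma from [1] is used. The metric results of [1], its theorem on complex thresholds, and its asymptotic formulae with error terms are not considered.

### 1.2 The Volume of the Set of Real Solutions

Let $B_{\mathbf F}$ be the Sato–Bernstein polynomial of $\|\mathbf F\|^2$.

**Theorem 1.1 (Volume growth and poles).** *Let $K$ be globally semianalytic and satisfy $(\mathcal H_1)$ and $(\mathcal H_2)$. There are a rational $r>0$, an integer $m\ge1$ and a real $\gamma>0$ such that*
$$V(K,c)=(\gamma+o(1))\,c^r|\log c|^{m-1}\qquad(c\to0^+).\tag{1.1}$$
*The pair $(r,m)$ is read from finitely many charts of a resolution of singularities. Moreover:*

1. *If $\psi\ge\chi_K$ is a test function, then $\langle\zeta(s),\psi\rangle$ has a smallest real pole $r(\psi)$, of order $m(\psi)$ say, and $V(K,c)\ll c^{r(\psi)}|\log c|^{m(\psi)-1}$ as $c\to0^+$.*
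2. *Under $(\mathcal H_3)$, one has $(r,m)=(r_{\mathbf F}(K),m_{\mathbf F}(K))$, and this pair is $(p,1)$ if $\mathbf F$ has smooth complete intersection over $K$. For a smooth complete intersection, $(\mathcal H_3)$ holds as soon as $Z$ meets $\operatorname{int}K$.*
3. *If $\mathbf 0\in\operatorname{int}K$, then $(\mathcal H_3)$ holds, $r$ is the smallest real pole of the distribution $\zeta$, its order is $m$, and $r\le n/d$.*

*In Cases 2 and 3, $-r/2$ is a root of $B_{\mathbf F}$ of multiplicity at least $m$.*

In [1], the formula (1.1) is obtained only for star-shaped neighbourhoods of the origin. The proof there passes from poles to volumes, through a Tauberian theorem and uniform smooth approximations of $\chi_K$. The opposite direction, taken here, needs only comparisons between positive integrals.

The existence of an expansion such as (1.1) is known [7], and the monomial computation behind it is classical [5, Chapter 7], [6, Chapter 4]. For this theorem, the simplification lies in the order of the argument.

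The statement in [1] has "at most $m$" in its last sentence, although the argument given there yields "at least $m$". The printed version is false. On the square $[-1,1]^2$, the forms $x_1^2+x_2^2$ and $x_1x_2$ have $V(K,c)=\pi c$ and $V(K,c)=4c(1+|\log c|)$ respectively, for $c\le 1$. Their pairs are $(1,1)$ and $(1,2)$. The two forms are linearly equivalent over $\mathbb C$, so they have the same polynomial $B_{\mathbf F}$. By Theorem 1.1, its root $-1/2$ is at least double, whereas $m=1$ for the first form.

### 1.3 The Number of Integer Solutions

For $\alpha>0$ and $T\ge2$, set
$$\mathcal S(T,\alpha)=\{\mathbf x\in T\cdot K:\|\mathbf F(\mathbf x)\|\le T^{d-\alpha}\},\qquad \mathcal N(T,\alpha)=\#\big(\mathcal S(T,\alpha)\cap\mathbb Z^n\big).$$
Sarnak [3] treated smooth complete intersections, and asked whether $\mathcal N(T,\alpha)$ is in general bounded by the volume plus a power saving error.

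To state the answer of [1], fix a compact set $\mathcal K\subset U$ with $K\subset\operatorname{int}\mathcal K$. The *measure of flatness* is
$$q=\liminf_{\varepsilon\to0^+}\frac{\log M(\varepsilon)}{\log\varepsilon},\qquad M(\varepsilon)=\sup_\Pi\mathrm{Vol}_{n-1}\big(S(\mathcal K,\varepsilon)\cap\Pi\big),$$
where $\Pi$ runs over all affine hyperplanes. One has $0\le q\le n-1$, because $S(\mathcal K,\varepsilon)$ lies in $\mathcal K$ and contains a ball of radius $\gg\varepsilon$ for small $\varepsilon$. Let $\tau$ be the dimension of $Z$ over $\mathcal K$, and let $\widehat\tau=n-\tau\ge1$.

**Theorem 1.2 (Counting with a power saving error term).** *Let $K$ be globally semianalytic and satisfy $(\mathcal H_1)$–$(\mathcal H_3)$. Put $r=r_{\mathbf F}(K)$ and*
$$\theta=\frac{n(n-1-q)}{n-1-q+r}.$$
*For every real $\delta<\tau-\theta$, uniformly in $\alpha>0$ and $T\ge2$,*
$$\mathcal N(T,\alpha)\ll\mathrm{Vol}\,\mathcal S(T,\alpha)+T^{\tau-\delta}.\tag{1.2}$$

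The inequality $\theta<\tau$ is equivalent to $q>n-1-r\tau/\widehat\tau$. A positive $\delta$ is therefore available under the hypothesis of [1, Theorem 1.6], namely
$$q>\max\{r-1,\;n-1-r\tau/\widehat\tau\}.\tag{1.3}$$
The range $0<\delta<\tau-\theta$ is exactly that of [1, Theorem 6.1(i)]. If $q\le r-1$, then $\theta\le n-1-q$, so every $\delta<q-\widehat\tau+1$ is allowed. This is [1, Theorem 6.1(ii)]. The assumption in [1] that $K$ and $\mathcal K$ are semialgebraic is not needed.

The proof in [1] treats $\alpha\le1$ and $\alpha>1$ separately. In the second range it applies Poisson summation and truncates the sum by non-stationary phase. It then bounds each Fourier coefficient by showing that the weighted volume of a moving slice has a uniformly bounded number of intervals of monotonicity. This step uses the Lion–Rolin theorem on parametric integrals and cell decomposition in $\mathbb R_{\mathrm{an},\exp}$. It is akin to the stationary set method of [8].

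The counting part of the memoir has since been developed in [2], whose abstract describes the same tomographic approach. Only that abstract was consulted, and all comparisons and corrections here refer to [1]. For semialgebraic $\mathcal K$, the lower limit defining $q$ is now known to be a limit [13].

The present proof rests on the fact that an approximate zero of $\mathbf F$ remains one under a bounded dilation. Each integer solution thus carries a radial tube of real solutions, and duality in these tubes produces the hyperplane slices directly.

Duality for a single convex body goes back to Mahler [9], and the $L^2$ argument used for it below is in the manner of Siegel [10]. Beresnevich and Yang [11] and Streck [12] apply duality to boxes tangent to a smooth manifold. Radial tubes need no tangent space, so the singularities of $Z$ cause no difficulty.

It remains to discuss the smooth case, in which $r=\widehat\tau=p$ and (1.3) reads $q>p-1$. For $\mathbf x\in Z$, let $W_{\mathbf x}$ be the smallest linear subspace containing a neighbourhood of $\mathbf x$ in $Z$.

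**Theorem 1.3 (Smooth complete intersections).** *In the setting of Theorem 1.2, let $\mathbf F$ have smooth complete intersection over $\mathcal K$.*

*(a) If $W_{\mathbf x}=\mathbb R^n$ for all $\mathbf x\in Z\cap\mathcal K$, then (1.3) holds. If $W_{\mathbf x}\neq\mathbb R^n$ for some $\mathbf x\in Z\cap\operatorname{int}\mathcal K$, then (1.3) fails.*

*(b) If $\dim W_{\mathbf x}>n-p$ for all $\mathbf x\in Z\cap K$, then for each $\alpha>0$ there is $\delta>0$ such that $\mathcal N(T,\alpha)\ll T^{n-p\alpha}+T^{n-p-\delta}$.*

This replaces the last sentence of [1, Theorem 1.6] and Claim (Z2) of [1, Theorem 6.1]. These assert (1.3) in the smooth case whenever the zero set lies in no linear subspace of dimension $n-p$. That assertion fails for two reasons.

- **The hypothesis must be local.** Take $F=x_1x_2$ on the annulus $K=\{1\le\|\mathbf x\|\le2\}\subset\mathbb R^2$, with $\mathcal K$ a slightly larger annulus. The zero set spans the plane. Yet $q=0$, and the axes give $\mathcal N(T,\alpha)\gg T$. Hence (1.2) is false for all $\alpha>1$ and $\delta>0$.
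- **When $p\ge2$, the zero set may still lie in a hyperplane.** Take $\mathbf F=(x_3x_4,\;x_1^2+x_2^2-x_3^2)$ on small balls around $(1,0,1,0)$. Here $W_{\mathbf x}=\{x_4=0\}$ has dimension $3>n-p$, but (1.3) fails by (a).

Part (b) is Sarnak's estimate, with his hypothesis read locally.

### 1.4 Structure of the Paper

| Statement | Proof | Tools |
|---|---|---|
| Theorem 1.1 | §§2.1–2.2 | Theorems of Hironaka, Bernstein and Landau |
| Theorem 1.2 | §§3.1–3.2 | Bessel's inequality, Theorem 1.1 |
| Theorem 1.3 | §3.3 | Propositions 2.2 and 3.1 |

## 2. Volume Estimates

This section proves Theorem 1.1. Resolution of singularities is used in the following form; see [14], [15] and, for the local statement, [6, Theorem 2.8].

**Theorem 2.1 (Hironaka).** *Let $f_1,\dots,f_l$ be analytic functions, none identically zero, on a connected open neighbourhood of a compact set $X\subset\mathbb R^N$. There is a proper analytic map $g$ from an $N$-dimensional analytic manifold onto an open neighbourhood of $X$ such that:*

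- *$g$ is a diffeomorphism once closed null sets are removed from its source and its target;*
- *each point of the manifold is the centre of a chart in which the Jacobian of $g$ and every $f_i\circ g$ is a monomial times a nowhere vanishing analytic function.*

### 2.1 Sublevel Sets of an Analytic Map

**Proposition 2.2.** *Let $X\subset\mathbb R^N$ be globally semianalytic and satisfy $(\mathcal H_1)$. Let $\mathbf G\not\equiv\mathbf 0$ be an analytic map on a connected open neighbourhood of $X$, with a zero in $X$. Then*
$$\mathrm{Vol}\{\mathbf x\in X:\|\mathbf G(\mathbf x)\|\le c\}\sim\gamma\,c^r|\log c|^{m-1}\qquad(c\to0^+)$$
*for some real $\gamma>0$, rational $r>0$ and integer $m\ge1$.*

*Proof.* Apply Theorem 2.1 to $\|\mathbf G\|^2$ and to the nonzero functions defining $X$. After rescaling, each chart contains $[-1,1]^N$. Finitely many of the open cubes $(-1,1)^N$ cover the compact set $g^{-1}(X)$. For each of them take a continuous function that is positive on it and zero elsewhere. Dividing by their sum gives a partition of unity on $g^{-1}(X)$.

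On each open orthant of a cube, all the $f_i\circ g$ have constant sign. The orthant is thus contained in $g^{-1}(X)$ or disjoint from it. The volume is therefore a finite sum of integrals
$$J(c)=\int_{(0,1)^N}\chi_{\{u(\mathbf y)\mathbf y^{\mathbf k}\le c\}}\;\mathbf y^{\mathbf h}\,\varphi(\mathbf y)\,d\mathbf y .$$
Here $\mathbf h$ and $\mathbf k$ are tuples of nonnegative integers, $u>0$ and $\varphi\ge0$ are continuous on $[0,1]^N$, and $\varphi(\mathbf 0)>0$.

Terms with $\mathbf k=\mathbf 0$ vanish for small $c$. Some term has $\mathbf k\ne\mathbf 0$, since the assumptions make the volume positive for every $c>0$. For such a term, put
$$\rho=\min_{k_i>0}\frac{h_i+1}{k_i},\qquad\mu=\#\{i:h_i+1=\rho k_i\}.\tag{2.1}$$
It suffices to show that $J(c)/(c^\rho|\log c|^{\mu-1})$ has a finite positive limit. The pair $(r,m)$ is then the least of the pairs $(\rho,\mu)$ for the order $\preccurlyeq$.

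Number the coordinates so that the minimum is attained for $i\le\mu$. Write $\mathbf w$ for the remaining coordinates and $\mathbf h',\mathbf k'$ for their exponents. With $L=-\log c$, substitute
$$y_i=\exp\big(-(L+\lambda)\omega_i/k_i\big)\quad(i\le\mu),\qquad\lambda>-L,\quad\omega_i>0,\quad\textstyle\sum_i\omega_i=1 .$$
Then $\mathbf y^{\mathbf k}=c\,e^{-\lambda}\mathbf w^{\mathbf k'}$, and
$$\frac{k_1\cdots k_\mu\,J(c)}{c^\rho L^{\mu-1}}=\iiint_{\lambda>-L}\chi_{\{e^\lambda\ge u(\mathbf y)\mathbf w^{\mathbf k'}\}}\Big(1+\frac\lambda L\Big)^{\mu-1}e^{-\rho\lambda}\,\mathbf w^{\mathbf h'}\varphi(\mathbf y)\,d\lambda\,d\boldsymbol\omega\,d\mathbf w,$$
where the simplex has $d\boldsymbol\omega$-measure $1/(\mu-1)!$.

For $L\ge1$, the integrand is at most a constant multiple of
$$\chi_{\{e^\lambda\ge(\min u)\mathbf w^{\mathbf k'}\}}\,(1+\max\{\lambda,0\})^{\mu-1}e^{-\rho\lambda}\,\mathbf w^{\mathbf h'}.$$
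The $\lambda$-integral of this majorant is $\ll\mathbf w^{\mathbf h'-\rho\mathbf k'}$, which is integrable because $h_i-\rho k_i>-1$ for $i>\mu$. As $L\to\infty$, the point $\mathbf y$ tends to $(\mathbf 0,\mathbf w)$. By dominated convergence, the triple integral tends to
$$\frac1{\rho\,(\mu-1)!}\int_{(0,1)^{N-\mu}}u(\mathbf 0,\mathbf w)^{-\rho}\,\varphi(\mathbf 0,\mathbf w)\,\mathbf w^{\mathbf h'-\rho\mathbf k'}\,d\mathbf w .$$
This is positive, since $\varphi(\mathbf 0)>0$. ∎

Taking $X=K$ and $\mathbf G=\mathbf F$ proves (1.1), with $(r,m)$ determined by (2.1).

### 2.2 From the Volume to the Poles

Put $P=\|\mathbf F\|^2$. By Bernstein's theorem [4], there is a differential operator $\mathcal D(s)$, with coefficients polynomial in $\mathbf x$ and $s$, such that $\mathcal D(s)P^{s+1}=B_{\mathbf F}(s)P^s$. When $\operatorname{Re}s$ is sufficiently negative, integration by parts gives
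$$B_{\mathbf F}(-s/2)\,\langle\zeta(s),\psi\rangle=\langle\zeta(s-2),\mathcal D^*(-s/2)\psi\rangle .\tag{2.2}$$
Here $\mathcal D^*(-s/2)\psi$ is a polynomial in $s$ whose coefficients are test functions supported in $\operatorname{Supp}\psi$. Iterating (2.2) continues $\langle\zeta(s),\psi\rangle$ meromorphically to $\mathbb C$.

For a bounded, measurable, compactly supported $w\ge0$ and a real $\sigma$, let
$$I_w(\sigma)=\int w\,\|\mathbf F\|^{-\sigma}\in[0,\infty].$$
Say that $w$ has *type* $(\rho,\mu)$, where $\mu\ge1$, if $I_w(\sigma)\asymp(\rho-\sigma)^{-\mu}$ as $\sigma\to\rho^-$.

**Lemma 2.3.**

*(i) The function $\chi_K$ has type $(r,m)$.*

*(ii) If $w\ll w'$ pointwise and both have a type, then $\operatorname{type}(w')\preccurlyeq\operatorname{type}(w)$.*

*(iii) For a test function $\psi\ge0$, the function $\langle\zeta(s),\psi\rangle$ has a real pole if and only if $I_\psi$ is somewhere infinite. In that case the smallest real pole and its order form the type of $\psi$.*

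*Proof.* For (i), insert (1.1) into the identity $I_{\chi_K}(\sigma)=\sigma\int_0^\infty V(K,c)\,c^{-\sigma-1}dc$, valid for $\sigma>0$, and use
$$\int_0^1c^{r-\sigma-1}|\log c|^{m-1}dc=(m-1)!\,(r-\sigma)^{-m}.$$

Claim (ii) follows from $I_w\ll I_{w'}$.

For (iii), $\langle\zeta(s),\psi\rangle$ is the Laplace transform of a positive measure on a half-line, namely the image of $\psi\,d\mathbf x$ under $-\log\|\mathbf F\|$. It is holomorphic to the left of its abscissa of convergence. Landau's theorem [16, Chapter II, Theorem 5b] states that this abscissa, when finite, is a singular point of such a transform. It is therefore the smallest real pole, and $I_\psi$ blows up there to the order of the pole. ∎

*Completion of the proof of Theorem 1.1.*

**Case 1.** Since $I_\psi(r)\ge I_{\chi_K}(r)=\infty$, Lemma 2.3 shows that the pole exists and that $(r(\psi),m(\psi))\preccurlyeq(r,m)$. The bound now follows from (1.1).

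**Case 2.** Choose admissible functions $\psi_1\le\chi_K\le\psi_2$. Both have type $(r_{\mathbf F}(K),m_{\mathbf F}(K))$, so by Lemma 2.3 this is also the type $(r,m)$ of $\chi_K$.

In the smooth case, let $U_0\supset K$ be the open set where the gradients are independent. Near each point of $Z\cap U_0$, the $F_i$ are part of a coordinate system. Hence any test function $\psi\ge0$ supported in $U_0$ and positive somewhere on $Z$ satisfies
$$I_\psi(\sigma)\asymp\int_{\mathbf y\in\mathbb R^p,\ \|\mathbf y\|\le1}\|\mathbf y\|^{-\sigma}d\mathbf y\asymp(p-\sigma)^{-1}\qquad(\sigma\to p^-).$$
Taking $\psi_2$ supported in $U\cap U_0$ gives $(r,m)=(p,1)$. If $\mathbf x_0\in Z\cap\operatorname{int}K$, the same estimate proves $(\mathcal H_3)$ with $C=\{\mathbf x_0\}$ and $U=U_0$.

**Case 3.** By homogeneity, $I_{\chi_{\lambda K}}(\sigma)=\lambda^{n-d\sigma}I_{\chi_K}(\sigma)$, so every $\chi_{\lambda K}$ has type $(r,m)$. Any test function satisfies $|\psi|\ll\chi_{\lambda K}$ for large $\lambda$. Thus $\langle\zeta(s),\psi\rangle$ is holomorphic for $\operatorname{Re}s<r$, and any pole at $r$ has order at most $m$.

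If moreover $\psi\ge0$ and $\psi(\mathbf 0)>0$, then $\psi\gg\chi_{\lambda^{-1}K}$ for large $\lambda$, so $\psi$ has type $(r,m)$. This identifies the smallest pole of $\zeta$ and its order. It also proves $(\mathcal H_3)$ with $C=\{\mathbf 0\}$ and $U=\mathbb R^n$. Finally, $S(K,c)$ contains a ball of radius $\gg c^{1/d}$ for small $c$, whence $r\le n/d$.

**The root of $B_{\mathbf F}$.** In Cases 2 and 3, apply (2.2) to an admissible $\psi$. Some other admissible function dominates $\chi_{\operatorname{Supp}\psi}$, so the right-hand side is holomorphic for $\operatorname{Re}s<r+2$. On the left, $\langle\zeta(s),\psi\rangle$ has a pole of order $m$ at $r$. Therefore $B_{\mathbf F}$ vanishes to order at least $m$ at $-r/2$. ∎

## 3. Deterministic Counting

This section proves Theorems 1.2 and 1.3. The counting bounds come from the following inequality, which involves no polynomial.

**Proposition 3.1 (Duality along rays).** *Let $\eta>0$, $0<\kappa\le1$ and $E\subset\mathbb Z^n$. Let $\Omega\subset\mathbb R^n$ be a measurable set containing, for each $\mathbf m\in E$, the tube*
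$$\mathcal T_{\mathbf m}=\{t\mathbf m+\mathbf u:\ 1\le t\le1+\kappa,\ \|\mathbf u\|\le\eta\}.$$
*Then, with a constant depending only on $n$ and $\kappa$,*
$$\#E\ll\sum_{\mathbf k\in\mathbb Z^n,\ \|\mathbf k\|\le1/\eta}\mathrm{Vol}\{\mathbf x\in\Omega:|\mathbf k\cdot\mathbf x|\le1\}.$$

### 3.1 The Counting Bound

*Deduction of Theorem 1.2 from Proposition 3.1.* Fix $\kappa\in(0,1]$ so small that $t\mathbf y+\mathbf u\in\mathcal K$ whenever $\mathbf y\in K$, $1\le t\le1+\kappa$ and $\|\mathbf u\|\le\kappa$.

Let $T^{-\alpha}\le\varepsilon\le1$. If $\mathbf y\in S(K,\varepsilon)$ and $\|\mathbf u\|\le\kappa\varepsilon$, homogeneity and the mean value theorem give
$$\|\mathbf F(t\mathbf y+\mathbf u)\|\le t^d\varepsilon+O(\varepsilon)\le A\varepsilon$$
for a constant $A\ge1$. Proposition 3.1 therefore applies with
$$E=\mathcal S(T,\alpha)\cap\mathbb Z^n,\qquad \eta=\kappa\varepsilon T,\qquad \Omega=T\cdot S(\mathcal K,A\varepsilon).$$
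It yields
$$\mathcal N(T,\alpha)\ll T^n\sum_{\|\mathbf k\|\le1/(\kappa\varepsilon T)}\mathrm{Vol}\{\mathbf x\in S(\mathcal K,A\varepsilon):|\mathbf k\cdot\mathbf x|\le1/T\}.\tag{3.1}$$

The summand for $\mathbf k=\mathbf 0$ is $V(\mathcal K,A\varepsilon)$. For $\mathbf k\ne\mathbf 0$, the set lies in a slab of width $2/(T\|\mathbf k\|)$. By Fubini's theorem, its volume is at most $2M(A\varepsilon)/(T\|\mathbf k\|)$. Since $\sum_{0<\|\mathbf k\|\le H}\|\mathbf k\|^{-1}\ll H^{n-1}$ for all $H>0$,
$$\mathcal N(T,\alpha)\ll T^n\,V(\mathcal K,A\varepsilon)+\varepsilon^{1-n}M(A\varepsilon).\tag{3.2}$$

Enclose $\mathcal K$ in a finite union of closed balls contained in $U$. This union satisfies $(\mathcal H_1)$–$(\mathcal H_3)$ with the same sets $C$ and $U$. Theorem 1.1, applied to it and to $K$, shows that
$$V(\mathcal K,A\varepsilon)\ll V(K,\varepsilon)\ll\varepsilon^r(1+|\log\varepsilon|)^{m-1}\qquad(0<\varepsilon\le1).\tag{3.3}$$

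Now fix any $a>n-1-q$; in particular $a>0$. By the definition of $q$, one has $\varepsilon^{1-n}M(A\varepsilon)\ll\varepsilon^{-a}$. Choose
$$\varepsilon=\max\{T^{-\alpha},\,T^{-n/(a+r)}\}.$$
Since $T^nV(K,T^{-\alpha})=\mathrm{Vol}\,\mathcal S(T,\alpha)$, the bounds (3.2) and (3.3) give
$$\mathcal N(T,\alpha)\ll\mathrm{Vol}\,\mathcal S(T,\alpha)+T^{na/(a+r)}(\log T)^{m-1}.$$
No constant depends on $\alpha$. The exponent $na/(a+r)$ tends to $\theta$ as $a\to n-1-q$, and (1.2) follows. ∎

### 3.2 Completion of the Proof: Averaging along Rays

*Proof of Proposition 3.1.* For $\mathbf x\in\mathbb R^n$, define
$$D_{\mathbf x}=\Big\{\boldsymbol\xi\in\mathbb R^n:\ \|\boldsymbol\xi\|\le\frac1{12\eta},\ |\boldsymbol\xi\cdot\mathbf x|\le\frac1{12}\Big\}$$
and
$$R(\mathbf x)=\#\{\mathbf k\in\mathbb Z^n:\ \|\mathbf k\|\le1/\eta,\ |\mathbf k\cdot\mathbf x|\le1\}.$$
The periodic function $h(\boldsymbol\xi)=\sum_{\mathbf k\in\mathbb Z^n}\chi_{D_{\mathbf x}}(\boldsymbol\xi+\mathbf k)$ has Fourier coefficients $\widehat h(\mathbf m)=\int_{D_{\mathbf x}}e(-\mathbf m\cdot\boldsymbol\xi)\,d\boldsymbol\xi$. Every integer point of $D_{\mathbf x}-D_{\mathbf x}$ is counted by $R(\mathbf x)$, so
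$$\int_{[0,1]^n}h^2=\sum_{\mathbf k\in\mathbb Z^n}\mathrm{Vol}\big(D_{\mathbf x}\cap(D_{\mathbf x}+\mathbf k)\big)\le R(\mathbf x)\,\mathrm{Vol}\,D_{\mathbf x}.$$

If $\mathbf x=t\mathbf m+\mathbf u\in\mathcal T_{\mathbf m}$, then every $\boldsymbol\xi\in D_{\mathbf x}$ satisfies
$$|\boldsymbol\xi\cdot\mathbf m|\le|\boldsymbol\xi\cdot\mathbf x|+|\boldsymbol\xi\cdot\mathbf u|\le\tfrac16 .$$
Hence $\operatorname{Re}\widehat h(\mathbf m)\ge\frac12\mathrm{Vol}\,D_{\mathbf x}$. Bessel's inequality now gives
$$\#\{\mathbf m\in E:\mathbf x\in\mathcal T_{\mathbf m}\}\cdot\mathrm{Vol}\,D_{\mathbf x}\le4R(\mathbf x).$$
Integrating over $\mathbf x\in\Omega$,
$$\sum_{\mathbf m\in E}\int_{\mathcal T_{\mathbf m}}\mathrm{Vol}\,D_{\mathbf x}\,d\mathbf x\le4\sum_{\|\mathbf k\|\le1/\eta}\mathrm{Vol}\{\mathbf x\in\Omega:|\mathbf k\cdot\mathbf x|\le1\}.$$

It remains to check that each integral on the left is $\gg1$. The set $D_{\mathbf x}$ contains a cylinder with axis along $\mathbf x$, radius $1/(24\eta)$ and half-height $1/(24(\eta+\|\mathbf x\|))$. On $\mathcal T_{\mathbf m}$ one has $\eta+\|\mathbf x\|\le2(\eta+\|\mathbf m\|)$. Therefore
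$$\mathrm{Vol}\,D_{\mathbf x}\gg\frac{1}{\eta^{n-1}(\eta+\|\mathbf m\|)}\quad\text{on }\mathcal T_{\mathbf m},\qquad\text{while}\qquad\mathrm{Vol}\,\mathcal T_{\mathbf m}\gg\kappa\,\eta^{n-1}(\eta+\|\mathbf m\|).$$
The product of these two bounds is $\gg\kappa$. ∎

### 3.3 Smooth Varieties

Assume that $\mathbf F$ has smooth complete intersection over $\mathcal K$, and let $\mathbf x_0\in Z\cap\mathcal K$. The inverse function theorem provides an analytic diffeomorphism $\Phi$ with
$$\Phi(\mathbf 0,\mathbf 0)=\mathbf x_0,\qquad\mathbf F(\Phi(\mathbf y,\mathbf z))=\mathbf y .$$
It is defined near a product $Q'\times Q\subset\mathbb R^p\times\mathbb R^{n-p}$ of closed cubes centred at the origin. Call $\Phi(Q'\times Q)$ a *patch* at $\mathbf x_0$, and put $\phi(\mathbf z)=\Phi(\mathbf 0,\mathbf z)$.

Note that $\mathbf x_0\neq\mathbf 0$, since the gradients vanish at the origin. The set $\phi(Q)$ contains $t\mathbf x_0$ for $t$ near $1$, so its affine hull is a nonzero linear subspace. By the identity theorem, this subspace is $W=W_{\mathbf x_0}$. Write $\boldsymbol\xi_W$ for the orthogonal projection of $\boldsymbol\xi$ onto $W$.

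**Lemma 3.2.** *For each patch there is $\beta>0$ such that*
$$\mathrm{Vol}\{\mathbf x\in\Phi(Q'\times Q):\ \|\mathbf F(\mathbf x)\|\le c,\ |\boldsymbol\xi\cdot\mathbf x-\sigma|\le t\}\ll c^p\,(t+c\|\boldsymbol\xi\|)^\beta,$$
*uniformly in $c,t>0$, in $\sigma\in\mathbb R$ and in $\boldsymbol\xi$ with $\|\boldsymbol\xi_W\|\ge1$.*

Such estimates are familiar from the theory of $(C,\alpha)$-good functions [17]. The proof below obtains uniformity from a determinant, a known device; compare [18].

*Proof.* The Jacobian of $\Phi$ is bounded, and $\|\Phi(\mathbf y,\mathbf z)-\phi(\mathbf z)\|\ll\|\mathbf y\|$. The volume is thus $\ll c^p\,\mathrm{Vol}\,Y$, where
$$Y=\{\mathbf z\in Q:|\boldsymbol\xi\cdot\phi(\mathbf z)-\sigma|\le t'\}$$
for some $t'\asymp t+c\|\boldsymbol\xi\|$. With $l=\dim W$, consider the determinant, taken in an orthonormal basis of $W$,
$$\Delta(\mathbf z_0,\dots,\mathbf z_l)=\det\big(\phi(\mathbf z_1)-\phi(\mathbf z_0),\dots,\phi(\mathbf z_l)-\phi(\mathbf z_0)\big).$$
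This function is analytic near $Q^{l+1}$ and vanishes on the diagonal. It is not identically zero, because $W$ is the affine hull of $\phi(Q)$.

Its absolute value does not depend on the orthonormal basis. Choose one starting with $\boldsymbol\xi_W/\|\boldsymbol\xi_W\|$. On $Y^{l+1}$, the entries of the first row are then at most $2t'$ in absolute value, and the others are bounded. Hence $|\Delta|\ll t'$ on $Y^{l+1}$. Proposition 2.2, applied to $\Delta$, gives $(\mathrm{Vol}\,Y)^{l+1}\ll (t')^{\beta'}$ for some $\beta'>0$. Take $\beta=\beta'/(l+1)$. ∎

*Proof of Theorem 1.3.* **(a)** Suppose that $W_{\mathbf x}=\mathbb R^n$ throughout $Z\cap\mathcal K$. Cover this set by the interiors of finitely many patches, and let $\beta$ be the least of their exponents.

Let $\Sigma$ be the slice of $S(\mathcal K,\varepsilon)$ by a hyperplane $\mathbf v\cdot\mathbf x=\sigma$, where $\|\mathbf v\|=1$. The set $\Sigma+[0,\varepsilon]\mathbf v$ has volume $\varepsilon\,\mathrm{Vol}_{n-1}\Sigma$, and on it $\|\mathbf F\|\ll\varepsilon$ and $|\mathbf v\cdot\mathbf x-\sigma|\le\varepsilon$. By compactness, it lies in the union of the patches once $\varepsilon$ is small, whatever the hyperplane. Lemma 3.2 gives $\varepsilon M(\varepsilon)\ll\varepsilon^{p+\beta}$, so $q\ge p-1+\beta$.

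Conversely, suppose that an open piece of $Z$ inside $\operatorname{int}\mathcal K$ lies in a hyperplane. This piece has dimension $n-p$, so its $\varepsilon$-neighbourhood in the hyperplane has $(n-1)$-volume $\gg\varepsilon^{p-1}$. On that neighbourhood $\|\mathbf F\|\ll\varepsilon$. Hence $q\le p-1$.

**(b)** If $\alpha\le1$, take $\varepsilon=T^{-\alpha}$ in (3.1). The sum has $O(1)$ terms, and (3.3) gives $\mathcal N(T,\alpha)\ll T^{n-p\alpha}$.

Let $\alpha>1$. Cover $Z\cap K$ by the interiors of finitely many patches at points of $Z\cap K$, and let $\beta$ be the least of their exponents. The conclusion does not involve $\mathcal K$, so $\mathcal K$ may be shrunk until these interiors cover $Z\cap\mathcal K$. Put
$$\delta=\min\Big\{\alpha-1,\ \frac\beta{n-p+1}\Big\},\qquad H=T^\delta,\qquad\varepsilon=\frac1{HT}\ge T^{-\alpha}.$$
For large $T$ the patches cover $S(\mathcal K,A\varepsilon)$, and the sum in (3.1) runs over $\|\mathbf k\|\le H/\kappa$. In a given patch there are two kinds of terms.

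- The vectors with $\|\mathbf k_W\|<1$ number $O(H^{n-\dim W})=O(H^{p-1})$. Each contributes a volume $O(\varepsilon^p)$.
- The other $O(H^n)$ vectors each contribute $O(\varepsilon^pT^{-\beta})$, by Lemma 3.2.

Therefore
$$\mathcal N(T,\alpha)\ll T^n\varepsilon^p\big(H^{p-1}+H^nT^{-\beta}\big)=T^{n-p}\big(H^{-1}+H^{n-p}T^{-\beta}\big)\ll T^{n-p-\delta}.\qquad∎$$

## References

[1] F. Adiceam and O. Marmon, *Homogeneous Forms Inequalities*, arXiv:2305.19782 (2023).

[2] F. Adiceam, *Homogeneous form inequalities (II): Lattice point counting*, Dissertationes Math. (2026), doi:10.4064/dm250107-29-11.

[3] P. Sarnak, *Values at integers of binary quadratic forms*, in: Harmonic Analysis and Number Theory, CMS Conf. Proc. 21 (1997), 181–203.

[4] I. N. Bernstein, *The analytic continuation of generalized functions with respect to a parameter*, Funct. Anal. Appl. 6 (1972), 273–285.

[5] V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, *Singularities of Differentiable Maps, Vol. II*, Birkhäuser, 1988.

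[6] S. Watanabe, *Algebraic Geometry and Statistical Learning Theory*, Cambridge University Press, 2009.

[7] G. Comte, J.-M. Lion and J.-P. Rolin, *Nature log-analytique du volume des sous-analytiques*, Illinois J. Math. 44 (2000), 884–888.

[8] S. Basu, S. Guo, R. Zhang and P. Zorin-Kranich, *A stationary set method for estimating oscillatory integrals*, arXiv:2103.08844.

[9] K. Mahler, *Ein Übertragungsprinzip für konvexe Körper*, Časopis Pěst. Mat. Fys. 68 (1939), 93–102.

[10] C. L. Siegel, *Über Gitterpunkte in convexen Körpern und ein damit zusammenhängendes Extremalproblem*, Acta Math. 65 (1935), 307–323.

[11] V. Beresnevich and L. Yang, *Khintchine's theorem and Diophantine approximation on manifolds*, arXiv:2105.13872.

[12] L. Streck, *A duality principle for the neighbourhood of manifolds and applications to counting rational points near curves*, arXiv:2610.23797.

[13] T. Buggenhout, M. Stout and L. Vandebrouck, *Approximating parametric suprema for constructible and power-constructible functions*, arXiv:2602.23126.

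[14] H. Hironaka, *Resolution of singularities of an algebraic variety over a field of characteristic zero I, II*, Ann. of Math. 79 (1964), 109–326.

[15] E. Bierstone and P. D. Milman, *Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant*, Invent. Math. 128 (1997), 207–302.

[16] D. V. Widder, *The Laplace Transform*, Princeton University Press, 1941.

[17] D. Kleinbock and G. Margulis, *Flows on homogeneous spaces and Diophantine approximation on manifolds*, Ann. of Math. 148 (1998), 339–360.

[18] P. T. Gressman, *On multilinear determinant functionals*, Proc. Amer. Math. Soc. 139 (2011), 2473–2484.
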